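\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\otimes}
\newcommand{\ool}{\otimes_{\ell}}
\newcommand{\oor}{\otimes_{r}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\DeclareMathOperator{\End}{End}

\title[Duality without projectivity and base weights]{Duality of algebraic quantum groupoids without projectivity and base weights}
\author{Claude}
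\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Timmermann's Pontrjagin duality for algebraic quantum groupoids applies to regular multiplier Hopf algebroids that are locally projective and carry partial integrals and a base weight. We construct the dual without local projectivity and without a base weight, starting from one surjective, faithful partial integral whose two families of convolution operators agree. The dual exists if and only if this integral separates the points of a balanced tensor square, and then a biduality theorem holds. In the measured case, this determines the exact range of validity of Timmermann's duality. Examples show that the criterion is strictly weaker than local projectivity, and that it can fail even for unital, commutative and cocommutative Hopf $*$-algebroids with positive integrals.
\end{abstract}

\maketitle
\tableofcontents

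\section{Introduction}

Integrals make it possible to dualize quantum groups that are not finite-dimensional. Van Daele \cite{VD} showed that a regular multiplier Hopf algebra $A$ with a left integral $\phi$ has a dual $\hat A=A\cdot\phi$ of the same kind, and that the bidual is $A$ again.

For quantum groupoids, duals are known under three kinds of hypotheses. Bialgebroids and Hopf algebroids that are finitely generated and projective over the base were treated by Kadison and Szlach\'anyi \cite{KS}, B\"ohm and Szlach\'anyi \cite{BS} and Schauenburg \cite{Sch}. Weak multiplier Hopf algebras, whose base algebras are separable, were treated by Van Daele and Wang \cite{VW}; see also \cite{TVW}. For non-separable bases and without finiteness, the most general result known to us is due to Timmermann \cite[Theorems 3.3.6, 3.4.1, 3.4.2]{T}: every \emph{measured} and \emph{locally projective} regular multiplier Hopf algebroid has a dual with the same properties, and biduality holds. The earlier preprint \cite{T0} uses different axioms, into which local units or flatness are built.

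In this article, we replace local projectivity by a condition that is necessary and sufficient, and we show that the dual can be constructed without the functionals on the base algebras that are part of a measured structure.

\medskip

Let us first explain what these two hypotheses are used for in \cite{T}. A regular multiplier Hopf algebroid has a total algebra $A$, base algebras $B$ and $C$, and two comultiplications $\Delta_B$ and $\Delta_C$. A partial left integral is an invariant $C$-bilinear map $\Phi\colon A\to C$.

The first difficulty is that $A$ has four dual modules, each with its own convolution. A base weight, that is, a suitable pair of faithful functionals on $B$ and $C$, places all of them inside the linear dual of $A$. But a base weight need not exist.

The second difficulty is that the dual comultiplications are defined, and their axioms verified, by pairing balanced tensor squares and cubes of $\hat A$ with those of $A$. Local projectivity makes these pairings non-degenerate. It is also used to show that the modular automorphisms preserve the base algebras.

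\medskip

Our approach and the plan of the article are as follows.

In Section \ref{s:prelim}, we associate to $\Phi$ two families of operators on $A$, given informally by
\[
P_a(c)=(\iota\oo\Phi)(\Delta_C(c)(1\oo a)),\qquad Q_a(c)=(\iota\oo\Phi)((1\oo a)\Delta_B(c)).
\]
We call $\Phi$ \emph{admissible} if it is surjective and faithful and the two families form the same set $D$. The last condition is what remains of the relation $A\cdot\phi=\phi\cdot A$ when there is no functional $\phi$. We call $\Phi$ \emph{separating} if the maps $a\oo b\mapsto\Phi(da)\Phi(be)$, where $d,e\in A$, separate the points of $A\oo_CA$.

Section \ref{s:duality} contains the main results. For admissible $\Phi$, the algebra $D$ is a regular multiplier Hopf algebroid over the natural base algebras \emph{if and only if} $\Phi$ is separating (Theorem \ref{t:dual}). The dual then has an admissible, separating integral again (Theorem \ref{t:integral}), and biduality holds in the form of Theorem \ref{t:bidual}. No condition on tensor cubes is needed, because coassociativity turns out to follow from the fact that $D$ is an $A$-bimodule. As in \cite{BS}, one comultiplication of the dual is canonical and the other depends on the choice of an antipode. We show that such a choice is always possible.

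In Section \ref{s:measured}, we show that the integrals of every measured regular multiplier Hopf algebroid are admissible. We deduce that the dual of \cite{T} exists precisely when they are separating, and that it is then measured and satisfies biduality, also in the involutive case (Theorem \ref{t:measured}).

Section \ref{s:examples} is devoted to examples. Our results apply to Frobenius Hopf algebroids, to all \'etale Hausdorff groupoids, and to braided-commutative Yetter-Drinfeld algebras without any functional. We give a measured example that has a dual but is not locally projective, and one that has no dual (Theorem \ref{t:counter}). Thus local projectivity can be weakened in \cite{T}, but cannot simply be omitted.

\medskip

Two questions are left open. We work with a single integral and do not treat faithful families of integrals as in \cite{VW}. Moreover, we show that flatness of $A$ over $C$ implies the separation condition for a large class of base algebras, but we do not know whether it does so in general.

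\subsubsection*{Preliminaries}

Algebras are complex and need not be unital. We write $\iota$ for identity maps, $\Sigma$ for flips, $M(A)$ for the multiplier algebra of $A$, and $XY$ for the linear span of all products. All sums are finite, and summation indices are sometimes omitted. Automorphisms and anti-automorphisms are tacitly extended to multipliers. For a functional $\omega$, we put $(a\cdot\omega\cdot b)(c)=\omega(bca)$.

A right $C$-module $M$ is \emph{idempotent} if $MC=M$, and \emph{non-degenerate} if $mC=0$ implies $m=0$. It is \emph{locally projective} if each finite subset of $M$ is fixed pointwise by a map $\sum_i e_if_i$, where $f_i\colon M\to C$ and $e_i\colon C\to M$ are module maps. The same terms apply to left modules. The algebra $C$ is \emph{firm} if the multiplication $C\oo_CC\to C$ is bijective.

\section{Regular multiplier Hopf algebroids with partial integrals}\label{s:prelim}

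This section recalls what we need from \cite{TV}, \cite{T1} and \cite[Section 2]{T}, in the conventions of \cite{T}, and introduces our hypotheses.

\subsection{Regular multiplier Hopf algebroids}

Let $A$ be a non-degenerate, idempotent algebra with commuting subalgebras $B,C\subseteq M(A)$ and anti-isomorphisms $t_B\colon B\to C$ and $t_C\colon C\to B$. The letters $x,x'$ always denote elements of $B$, and $y,y'$ elements of $C$. Let $A\ool A$ and $A\oor A$ be the quotients of $A\oo A$ by the relations
\[
t_C(y)a\oo b=a\oo yb\qquad\text{and}\qquad ax\oo b=a\oo bt_B(x),
\]
respectively. The tuple $\cA=(A,B,C,t_B,t_C,\Delta_B,\Delta_C)$ is a \emph{multiplier bialgebroid} if the left comultiplication $\Delta_C\colon A\to\End(A\ool A)$ and the right comultiplication $\Delta_B\colon A\to\End(A\oor A)^{\op}$ are homomorphisms and the following conditions hold.
\begin{itemize}
\item[(A1)] $A$ is non-degenerate and idempotent as a left and as a right module over $B$ and over $C$.
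\item[(A2)] $A\ool A$ is non-degenerate as a right module, and $A\oor A$ as a left module, over $A\oo1$ and over $1\oo A$.
\item[(A3)] There are elements $\Delta_C(a)(b\oo1)$ and $\Delta_C(a)(1\oo c)$ of $A\ool A$ whose products with $1\oo c$ and $b\oo1$, respectively, equal $\Delta_C(a)(b\oo c)$ for all $a,b,c$. Likewise, there are elements $(b\oo1)\Delta_B(a)$ and $(1\oo c)\Delta_B(a)$ of $A\oor A$.
\item[(A4)] Both comultiplications satisfy $\Delta(xyax'y')=(y\oo x)\Delta(a)(y'\oo x')$.
\item[(A5)] $(U\oo\iota)V=(\iota\oo V)U$ whenever $U$ is one of the maps $\Delta_C(-)(b\oo1)$, $(b\oo1)\Delta_B(-)$ and $V$ is one of the maps $\Delta_C(-)(1\oo c)$, $(1\oo c)\Delta_B(-)$.
\end{itemize}
It is a \emph{regular multiplier Hopf algebroid} if two further conditions hold. First, the canonical maps, which send $a\oo b$ to
\[
\Delta_C(a)(1\oo b),\qquad \Delta_C(a)(b\oo1),\qquad (a\oo1)\Delta_B(b),\qquad (1\oo a)\Delta_B(b),
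\]
are bijections from $A\oo_BA$, $A\oo_CA$, $A\oo_CA$ and $A\oo_BA$, respectively, onto $A\ool A$ or $A\oor A$. Second, there is a condition on the trace ideals of the four modules in (A1). We only need to know that it holds if each of these modules admits a surjective module map onto its base algebra.

A regular multiplier Hopf algebroid has a left counit $\eps_C\colon A\to C$, a right counit $\eps_B\colon A\to B$ and an antipode $S$. The maps $u\oo v\mapsto\eps_C(u)v$ and $u\oo v\mapsto t_C(\eps_C(v))u$ send $\Delta_C(a)(1\oo b)$ and $\Delta_C(a)(b\oo1)$, respectively, to $ab$. Either property determines $\eps_C$, and $\eps_B$ has the mirrored properties. The antipode is an anti-automorphism of $A$ with $t_B=S^{-1}|_B$ and $t_C=S^{-1}|_C$. We have
\begin{gather}
\eps_C(yS^{-1}(y')a)=y\eps_C(a)y',\qquad \eps_B(aS^{-1}(x)x')=x\eps_B(a)x',\label{e:eps-lin}\\
\eps_C(ab)=\eps_C(a\eps_C(b)),\quad \eps_B(ab)=\eps_B(\eps_B(a)b),\quad S\eps_C=\eps_BS,\quad S\eps_B=\eps_CS,\label{e:eps}\\
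\sum S(u)v=\eps_B(a)b\quad\text{if}\quad\Delta_C(a)(1\oo b)=\sum u\oo v,\label{e:antipode}\\
\Sigma(S^{\pm1}\oo S^{\pm1})\big(\Delta_C(a)(b\oo c)\big)=(S^{\pm1}(c)\oo S^{\pm1}(b))\Delta_B(S^{\pm1}(a)).\label{e:flip}
\end{gather}
By (A2), one of $b,c$ may be $1$ in \eqref{e:flip}.

We shall use two symmetries of the axioms. The \emph{opposite} $\cA^{\op}$ has the reversed multiplication and left comultiplication $\Delta_B$. The \emph{co-opposite} $\cA^{\co}$ has the flipped comultiplications, the roles of $B$ and $C$ exchanged, and left counit $S^{-1}\eps_C$. Both have antipode $S^{-1}$.

\subsection{Partial integrals and convolution operators}

Let $\cA$ be a regular multiplier Hopf algebroid and let $\Phi\colon A\to C$ be $C$-bilinear. We denote by $\iota\odot\Phi$ both the map $u\oo v\mapsto S^{-1}(\Phi(v))u$ on $A\ool A$ and the map $u\oo v\mapsto uS(\Phi(v))$ on $A\oor A$, and put
\[
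P_a(c)=(\iota\odot\Phi)(\Delta_C(c)(1\oo a)),\qquad Q_a(c)=(\iota\odot\Phi)((1\oo a)\Delta_B(c)).
\]
The map $\Phi$ is a \emph{partial left integral} if it satisfies the following three identities, which are equivalent \cite[Subsection 2.2]{T}:
\begin{gather}
(\iota\odot\Phi)(\Delta_C(a)(b\oo1))=\Phi(a)b,\qquad(\iota\odot\Phi)((b\oo1)\Delta_B(a))=b\Phi(a),\label{e:inv}\\
Q_a(b)=S(P_b(a)).\label{e:strong}
\end{gather}
A \emph{partial right integral} is a partial left integral on $\cA^{\co}$. The following terms apply to it accordingly.

\begin{definition}
A partial left integral $\Phi$ is
\begin{enumerate}
\item \emph{faithful} if $\Phi(aA)\neq0$ and $\Phi(Aa)\neq0$ whenever $a\neq0$;
\item \emph{admissible} if it is faithful and surjective and $\{P_a:a\in A\}=\{Q_a:a\in A\}$;
\item \emph{separating} if $\sum_ka_k\oo b_k=0$ in $A\oo_CA$ whenever
\begin{equation}\label{e:null}
\sum_k\Phi(da_k)\Phi(b_ke)=0\quad\text{for all }d,e\in A.
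\end{equation}
\end{enumerate}
\end{definition}

For faithful $\Phi$, condition \eqref{e:null} is equivalent to $\sum_k\Phi(da_k)b_k=0$ for all $d$, and also to $\sum_ka_k\Phi(b_ke)=0$ for all $e$. The passage to $\cA^{\op}$ preserves all three properties and exchanges $P$ with $Q$.

\begin{proposition}\label{p:sufficient}
A faithful partial left integral $\Phi$ is separating in each of the following cases:
\begin{enumerate}
\item $C$ is firm and $A$ is locally projective as a left and as a right $C$-module;
\item $C$ is a unital subalgebra of a right noetherian algebra $C'$, for example a commutative domain, and $A$ is flat as a right $C$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\sum_{k=1}^na_k\Phi(b_ke)=0$ for all $e$.

(1) We argue as in \cite[Lemma 2.1]{TV}. Choose maps $\sum e_if_i$ and $\sum e'_jf'_j$ that fix the $a_k$ and the $b_k$, respectively. Applying $f_i$ and using faithfulness, we get $\sum_kf_i(a_k)b_k=0$ and hence $\sum_kf_i(a_k)f'_j(b_k)=0$. Therefore $\sum_kf_i(a_k)\oo f'_j(b_k)=0$ in $C\oo_CC$. Now apply $e_i\oo e'_j$ and sum over $i,j$.

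(2) Finitely many of the columns $(\Phi(b_ke))_k$, where $e\in A$, generate the same right submodule of $(C')^n$ as all of them. The equational criterion for flatness, applied to these finitely many columns, gives $a_k=\sum_la'_ly_{lk}$ with $\sum_ky_{lk}\Phi(b_ke)=0$ for all $l$ and all $e$. By faithfulness, $\sum_ky_{lk}b_k=0$, whence $\sum a_k\oo b_k=0$.
\end{proof}

The next two lemmas hold for every partial left integral. In the measured case, most of the formulas have counterparts in \cite[Subsection 3.2, Lemmas 3.3.2 and 3.3.5]{T}.

\begin{lemma}\label{l:ops}
The operators $P_a$ and $Q_a$ are $C$-bilinear, and
\begin{gather}
\begin{aligned}
P_{xa}(c)&=P_a(cx),& P_{ya}(c)&=P_a(c)S^{-1}(y),& P_{ay}(c)&=S^{-1}(y)P_a(c),\\
Q_{ax}(c)&=Q_a(xc),& Q_{ay}(c)&=S(y)Q_a(c),& Q_{ya}(c)&=Q_a(c)S(y),
\end{aligned}\label{e:base}\\
\eps_C(P_a(c))=\Phi(ca),\qquad\eps_B(Q_a(c))=S(\Phi(ac)),\label{e:epsP}\\
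\Delta_C(P_a(c))(d\oo1)=(\iota\oo P_a)(\Delta_C(c)(d\oo1)),\label{e:colinear}\\
P_aP_{S(b)}=P_{S(P_a(b))},\qquad Q_aQ_{S^{-1}(b)}=Q_{S^{-1}(Q_a(b))}.\label{e:product}
\end{gather}
\end{lemma}

\begin{proof}
Bilinearity and \eqref{e:base} follow from (A4), bilinearity of $\Phi$, and the relations defining $\ool$ and $\oor$. The first formula in \eqref{e:epsP} holds because $\eps_C(S^{-1}(\Phi(v))u)=\Phi(\eps_C(u)v)$. The second one follows by \eqref{e:strong} and \eqref{e:eps}. To obtain \eqref{e:colinear}, take $U=\Delta_C(-)(d\oo1)$ and $V=\Delta_C(-)(1\oo a)$ in (A5) and apply $\iota\odot\Phi$ to the last two legs.

By \eqref{e:strong} and \eqref{e:flip},
\[
P_{S(b)}(c)=S^{-1}(Q_c(S(b)))=\sum\Phi(S(u))v,\quad\text{where }\Delta_C(b)(S^{-1}(c)\oo1)=\sum u\oo v.
\]
The operator $P_a$ maps this element to $\sum\Phi(S(u))P_a(v)$. By \eqref{e:colinear}, this is the same expression with $P_a(b)$ in place of $b$. This proves the first formula in \eqref{e:product}, and the second is its version for $\cA^{\op}$.
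\end{proof}

Since the canonical maps are bijective, any $p,b\in A$ admit decompositions
\begin{equation}\label{e:dec}
p\oo b=\sum_i\Delta_C(b_i)(p_i\oo1)\ \text{ in }A\ool A,\qquad p\oo b=\sum_j(p'_j\oo1)\Delta_B(b'_j)\ \text{ in }A\oor A,
\end{equation}
where $\sum b_i\oo p_i$ and $\sum p'_j\oo b'_j$ are uniquely determined in $A\oo_CA$.

\begin{lemma}\label{l:dec}
With the notation \eqref{e:dec}, we have for all $a,c,d\in A$
\begin{align}
P_b(c)p&=\sum\Phi(cb_i)p_i,& pQ_b(c)&=\sum p'_j\Phi(b'_jc),\label{e:d1}\\
P_{ba}(c)p&=\sum P_a(cb_i)p_i,& pQ_{ab}(c)&=\sum p'_jQ_a(b'_jc),\label{e:d2}\\
P_p(cP_b(d))&=\sum P_{p_i}(c)P_{b_i}(d),& Q_p(Q_b(c)d)&=\sum Q_{b'_j}(c)Q_{p'_j}(d).\label{e:d3}
\end{align}
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat $P$. For \eqref{e:d1} and \eqref{e:d2}, apply first $\Delta_C(c)$ and then $\iota\odot\Phi$ to $p\oo b$ and to $p\oo ba=\sum\Delta_C(b_i)(p_i\oo a)$. Next, let $e\in A$ and write $\Delta_C(d)(e\oo1)=\sum u\oo v$. By \eqref{e:colinear} and \eqref{e:d1},
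\[
\Delta_C(P_b(d))(e\oo p)=\sum u\oo P_b(v)p=\sum u\oo\Phi(vb_i)p_i=\sum P_{b_i}(d)e\oo p_i.
\]
Hence $\Delta_C(P_b(d))(1\oo p)=\sum P_{b_i}(d)\oo p_i$ by (A2). Applying $\Delta_C(c)$ and $\iota\odot\Phi$ once more, we obtain \eqref{e:d3}.
\end{proof}

\section{Duality}\label{s:duality}

In this section, $\cA$ is a regular multiplier Hopf algebroid with an admissible partial left integral $\Phi$, and
\[
D:=\{P_a:a\in A\}=\{Q_a:a\in A\}\subseteq\End(A).
\]
The product of the dual will be the composition of operators. Its left comultiplication will express how an operator acts on a product, as it does for the endomorphism bialgebroids of \cite{KS}.

\subsection{The dual as a bimodule}

By \eqref{e:epsP} and faithfulness, the maps $a\mapsto P_a$ and $a\mapsto Q_a$ are bijections from $A$ to $D$, and each $\omega\in D$ is determined by $\eps_C\circ\omega$ as well as by $\eps_B\circ\omega$. We can therefore define a bijection $\sigma$ of $A$, and a left and a right action of $M(A)$ on $D$, by
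\[
Q_a=P_{\sigma(a)},\qquad m\cdot P_a=P_{ma},\qquad Q_a\cdot m=Q_{am}.
\]

\begin{lemma}\label{l:bimodule}
We have $P_a\cdot b=a\cdot Q_b$ for all $a,b\in A$. The map $\sigma$ is an automorphism, and $P_a\cdot m=P_{a\sigma(m)}$ for all $m\in M(A)$. In particular, $D$ is an $M(A)$-bimodule and $D=A\cdot D\cdot A$.
\end{lemma}

\begin{proof}
Let $d,e\in A$ and write $d\oo a=\sum\Delta_C(a_i)(d_i\oo1)$ and $e\oo b=\sum(e_j\oo1)\Delta_B(b_j)$. By \eqref{e:d2}, every $\omega\in D$ satisfies
\[
(a\cdot\omega)(c)\,d=\sum\omega(ca_i)d_i,\qquad e\,(\omega\cdot b)(c)=\sum e_j\omega(b_jc).
\]
Together with \eqref{e:d1}, this gives
\[
e\,(a\cdot Q_b)(c)\,d=\sum_{i,j}e_j\Phi(b_jca_i)d_i=e\,(P_a\cdot b)(c)\,d.
\]
Thus $P_a\cdot b=a\cdot Q_b=P_{a\sigma(b)}$. Now $P_{\sigma(ab)}=Q_a\cdot b=P_{\sigma(a)\sigma(b)}$, so $\sigma$ is an automorphism. Finally, $P_{\sigma(a)}\cdot m=Q_{am}=P_{\sigma(a)\sigma(m)}$.
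\end{proof}

\subsection{The dual algebra}

We let $x\in B$ act on $A$ by $c\mapsto xc$, and $y\in C$ by $c\mapsto cS^{-1}(y)$. Products such as $x\omega$ or $\omega y$, written without a dot, are compositions with these operators. By \eqref{e:base},
\begin{gather}
x\omega=\omega\cdot S^{-1}(x),\qquad\omega x=\omega\cdot x,\qquad y\omega=y\cdot\omega,\qquad\omega y=S^{-1}(y)\cdot\omega,\label{e:emb}\\
xP_a=P_{aS(x)},\qquad yQ_a=Q_{S^{-2}(y)a}.\label{e:emb2}
\end{gather}

\begin{proposition}\label{p:algebra}
The space $D$ is a non-degenerate, idempotent algebra, and the elements $\omega(c)$, where $\omega\in D$ and $c\in A$, span $A$. The operators above embed $B$ and $C$ as commuting subalgebras into $M(D)$, and $D$ satisfies \textup{(A1)}. Each of the four modules in \textup{(A1)} maps onto its base algebra.
\end{proposition}

\begin{proof}
By \eqref{e:product}, $D$ is an algebra and
\begin{equation}\label{e:prod2}
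\omega P_{S(b)}=P_{S(\omega(b))},\qquad\omega Q_{S^{-1}(b)}=Q_{S^{-1}(\omega(b))}\qquad(\omega\in D,\ b\in A).
\end{equation}
The elements $P_a(c)$ span $(\iota\odot\Phi)(A\ool A)=BA=A$. Hence $DD=D$, and an operator $T$ on $A$ with $TD=0$ vanishes. If $DP_{S(b)}=0$, then $\omega(b)=0$ for all $\omega\in D$, so $\Phi(bA)=0$ and $b=0$. Thus $D$ is non-degenerate, and $B$ and $C$ embed into $M(D)$.

By \eqref{e:emb}, the maps $P$ and $Q$ identify the four modules with the modules in (A1) for $A$, up to an anti-isomorphism of the base. The maps $P_a\mapsto\Phi(a)$, $P_a\mapsto\Phi(S(a))$, $Q_a\mapsto S(\Phi(a))$ and $Q_a\mapsto S^{-1}(\Phi(S(a)))$ are surjective, and they are left $C$-linear, right $C$-linear, left $B$-linear and right $B$-linear, respectively.
\end{proof}

\begin{lemma}\label{l:leibniz}
With the notation \eqref{e:dec},
\begin{equation}\label{e:prod3}
P_pP_b=\sum P_{b_i\Phi(p_i)},\qquad Q_pQ_b=\sum Q_{\Phi(p'_j)b'_j}.
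\end{equation}
If $(b\oo c)\Delta_B(a)=\sum u\oo v$, where $a,b\in A$ and $c\in A\cup\{1\}$, then for all $\upsilon,\omega\in D$,
\begin{equation}\label{e:leibniz}
\big((\upsilon\cdot b)(\omega\cdot c)\big)\cdot a=\sum(\upsilon\cdot u)(\omega\cdot v).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:epsP} and \eqref{e:d1}, $\eps_C(P_pP_b(c))=\Phi(P_b(c)p)=\sum\Phi(cb_i\Phi(p_i))$. This gives the first formula in \eqref{e:prod3}, and the second follows by symmetry. By \eqref{e:emb}, the map $m\colon A\oor A\to D$, $p\oo b\mapsto Q_pQ_b$, is well-defined, and by \eqref{e:prod3} it sends $(p\oo1)\Delta_B(b)$ to $Q_{\Phi(p)b}$. Hence $m(z\Delta_B(a))=m(z)\cdot a$ for all $z\in A\oor A$. For $\upsilon=Q_e$, $\omega=Q_f$ and $z=eb\oo fc$, this is \eqref{e:leibniz}.
\end{proof}

In the measured case, the second assertion of the next result is proved in \cite[Theorem 2.2.3]{T} under the assumption of local projectivity.

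\begin{proposition}\label{p:sigma}
We have $\sigma|_C=S^2|_C$ and $\sigma(B)=B$.
\end{proposition}

\begin{proof}
The first assertion follows from $P_{a\sigma(y)}=P_a\cdot y=S(y)P_a=P_{aS^2(y)}$.

Let $x\in B$ and $z=S^{-1}(\sigma(x))\in M(A)$. Then $P_{S(zb)}=P_{S(b)}x$ for all $b\in A$. By \eqref{e:prod2},
\[
P_{S(\omega(zb))}=\omega P_{S(b)}x=P_{S(z\omega(b))},
\]
so every $\omega\in D$ commutes with left multiplication by $z$. By \eqref{e:d1} and bijectivity of the canonical maps, each map $c\mapsto\Phi(ca)d$ is a sum of maps $c\mapsto P_b(c)p$. Therefore $\Phi(zca)d=z\Phi(ca)d$ for all $a,c,d$, that is, $\Phi(zc)=z\Phi(c)$ for all $c$. Since $A\sigma(B)=\sigma(AB)=A$, we get
\[
S^{-1}(\sigma(B))C=\Phi(S^{-1}(\sigma(B))A)=\Phi(A)=C.
\]
Applying $S$, we find $B\sigma(B)=B$. For $\cA^{\op}$, where $\sigma$ is replaced by $\sigma^{-1}$, this reads $\sigma^{-1}(B)B=B$. Hence $\sigma(B)=B\sigma(B)=B$.
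\end{proof}

We next introduce the candidates for the antipode of the dual.

\begin{definition}
A \emph{reflection} of $D$ is an anti-automorphism $R$ of $D$ for which there exists an anti-automorphism $\alpha$ of $A$ such that $\alpha(B)=C$ and
\begin{equation}\label{e:refl}
R(a\cdot\omega\cdot b)=\alpha(b)\cdot R(\omega)\cdot S^{-1}(a)\qquad(a,b\in A,\ \omega\in D).
\end{equation}
\end{definition}

Since $D=A\cdot D\cdot A$, relation \eqref{e:refl} extends to $a,b\in M(A)$. Then \eqref{e:emb} shows that in $M(D)$,
\begin{equation}\label{e:Rbase}
R(y)=S^{-1}(y)\in B,\qquad R(x)=\alpha(x)\in C.
\end{equation}

\begin{proposition}\label{p:refl}
The map $R_0\colon P_a\mapsto Q_{S^{-1}(a)}$ is a reflection.
\end{proposition}

\begin{proof}
By \eqref{e:prod2} and \eqref{e:strong},
\[
R_0(P_{S(b)})R_0(P_a)=Q_bQ_{S^{-1}(a)}=Q_{S^{-1}(Q_b(a))}=Q_{P_a(b)}=R_0(P_aP_{S(b)}).
\]
By Lemma \ref{l:bimodule}, $R_0(a\cdot P_c\cdot b)=Q_{S^{-1}(ac\sigma(b))}$, which yields \eqref{e:refl} with $\alpha=\sigma S^{-1}\sigma$. Finally, $\alpha(B)=C$ by Proposition \ref{p:sigma}.
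\end{proof}

For a Hopf algebra, $R_0$ is the usual antipode of the dual twisted by the modular element. Such twisted antipodes also occur in the finite theory of \cite{BS} and \cite{Sz}. In the measured case we shall use a different reflection.

\subsection{The dual comultiplications}

Let $D\ool D$ be the quotient of $D\oo D$ by the relation $S(x)\upsilon\oo\omega=\upsilon\oo x\omega$. By \eqref{e:emb} and \eqref{e:emb2}, there are linear bijections
\begin{equation}\label{e:ident}
\begin{aligned}
A\oo_CA&\to D\ool D,& b\oo p&\mapsto P_p\oo P_b,\qquad& A\ool A&\to D\oo_CD,& p\oo b&\mapsto P_p\oo P_b,\\
A\oo_CA&\to D\ool D,& p\oo b&\mapsto Q_b\oo Q_p,& A\oor A&\to D\oo_BD,& p\oo b&\mapsto Q_p\oo Q_b.
\end{aligned}
\end{equation}
Each $w=\sum\upsilon\oo\omega\in D\ool D$ defines a bilinear map $A\times A\to A$ by
\[
w[c,d]:=\sum\upsilon(c)\,\omega(d).
\]
By \eqref{e:eps}, \eqref{e:epsP} and right $C$-linearity of $P_b$,
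\begin{equation}\label{e:epsw}
\eps_C\big((P_b\oo P_a)[c,d]\big)=\eps_C\big(P_b(c\,\Phi(da))\big)=\Phi(c\,\Phi(da)\,b).
\end{equation}

\begin{lemma}\label{l:kernel}
For $w=\sum_kP_{b_k}\oo P_{a_k}\in D\ool D$, the following conditions are equivalent:
\begin{enumerate}
\item $w[c,d]=0$ for all $c,d\in A$;
\item $\sum_k\Phi(da_k)b_k=0$ for all $d\in A$;
\item $w(1\oo D)=0$;
\item $w(D\oo D)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:epsw} and faithfulness, (1) implies (2).

Assume (2) and let $b\in A$. By \eqref{e:prod2} and \eqref{e:strong}, the element $w(1\oo P_{S(b)})$ corresponds under the first map in \eqref{e:ident} to $z=\sum_kQ_b(a_k)\oo b_k\in A\oo_CA$. For every $p\in A$, formula \eqref{e:d1} gives
\[
(p\oo1)z=\sum_jp'_j\oo\sum_k\Phi(b'_ja_k)b_k=0.
\]
The canonical map $A\oo_CA\to A\oor A$ is an isomorphism of left modules over $A\oo1$. Hence $z=0$ by (A2), and (3) holds.

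Clearly, (3) implies (4). Finally, (4) implies (1), because $(w(\upsilon\oo\omega))[c,d]=w[\upsilon(c),\omega(d)]$ and the elements $\upsilon(c)$ span $A$.
\end{proof}

Given a reflection $R$, let $D\oor D$ be the quotient of $D\oo D$ by the relation $\upsilon y\oo\omega=\upsilon\oo\omega R^{-1}(y)$. By \eqref{e:Rbase}, $\Theta:=\Sigma(R\oo R)$ is a bijection from $D\oor D$ to $D\ool D$.

\begin{theorem}\label{t:dual}
Let $\cA$ be a regular multiplier Hopf algebroid with an admissible partial left integral $\Phi$.
\begin{enumerate}
\item If $\Phi$ is not separating, then there is no multiplier bialgebroid of the form $(D,C,B,t,S|_B,\Delta,\Delta')$, for any choice of $t$, $\Delta$ and $\Delta'$.
\item If $\Phi$ is separating and $R$ is a reflection, for example $R_0$, then the formulas
\begin{equation}\label{e:comult}
(\hat\Delta_B(\omega)w)[c,d]=\omega(w[c,d]),\qquad z\hat\Delta_C(\omega)=\Theta^{-1}\big(\hat\Delta_B(R(\omega))\Theta(z)\big),
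\end{equation}
where $w\in D\ool D$ and $z\in D\oor D$, define a regular multiplier Hopf algebroid
\[
\cD=(D,C,B,R^{-1}|_C,S|_B,\hat\Delta_C,\hat\Delta_B).
\]
\end{enumerate}
\end{theorem}

We call $\cD$ the \emph{dual} of $(\cA,\Phi)$ with respect to $R$. Its left comultiplication $\hat\Delta_B$ does not depend on $R$.

\begin{proof}
(1) By Lemma \ref{l:kernel}, some non-zero $w\in D\ool D$ satisfies $w(1\oo D)=0$. This violates (A2).

(2) Condition (A1) and the condition on trace ideals hold by Proposition \ref{p:algebra}. By Lemma \ref{l:kernel}, each $w\in D\ool D$ is determined by the map $w[-,-]$, and $D\ool D$ satisfies (A2).

\emph{The left comultiplication.} With the notation \eqref{e:dec}, put
\[
T(P_p\oo P_b)=\sum P_{p_i}\oo P_{b_i},\qquad T'(Q_p\oo Q_b)=\sum Q_{b'_j}\oo Q_{p'_j}.
\]
Under \eqref{e:ident}, these maps are the inverses of two canonical maps of $\cA$. They are therefore bijections $T\colon D\oo_CD\to D\ool D$ and $T'\colon D\oo_BD\to D\ool D$. By \eqref{e:d3},
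\begin{equation}\label{e:T}
T(\omega\oo\upsilon)[c,d]=\omega(c\,\upsilon(d)),\qquad T'(\omega\oo\upsilon)[c,d]=\omega(\upsilon(c)\,d).
\end{equation}
Both $T(\omega\oo\upsilon')(\upsilon\oo1)$ and $T'(\omega\oo\upsilon)(1\oo\upsilon')$ thus represent the map $(c,d)\mapsto\omega(\upsilon(c)\upsilon'(d))$. Consequently, $\hat\Delta_B(\omega)$ is well-defined and satisfies (A3), with
\[
\hat\Delta_B(\omega)(1\oo\upsilon)=T(\omega\oo\upsilon),\qquad\hat\Delta_B(\omega)(\upsilon\oo1)=T'(\omega\oo\upsilon).
\]
In particular, the two canonical maps of $\hat\Delta_B$ are bijective. It is immediate from \eqref{e:comult} that $\hat\Delta_B$ is a homomorphism. It satisfies (A4), with the roles of $B$ and $C$ exchanged, because $((x\oo y)w)[c,d]=x\,w[c,d]\,S^{-1}(y)$.

\emph{The right comultiplication.} The anti-automorphism $R$ exchanges $B$ and $C$. Hence $\Theta$ turns the properties just proved into (A2), (A3), (A4), multiplicativity and bijectivity of the canonical maps for $\hat\Delta_C$.

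\emph{Coassociativity.} Let $U$ and $V$ be maps as in (A5), formed for $\cD$, and let $p,q\in A$. We claim that there exist finitely many $p_i,q_j\in A$ and $\upsilon_i,\upsilon'_j\in D$ such that
\begin{equation}\label{e:local}
V(p\cdot\omega)=\sum_ip_i\cdot\omega\oo\upsilon_i,\qquad U(\omega\cdot q)=\sum_j\upsilon'_j\oo\omega\cdot q_j\qquad\text{for all }\omega\in D.
\end{equation}
For $V=\hat\Delta_B(-)(1\oo P_b)$, this holds with $\upsilon_i=P_{b_i}$, because \eqref{e:dec} implies $pa\oo b=\sum\Delta_C(b_i)(p_ia\oo1)$ for all $a$. For $U=\hat\Delta_B(-)(Q_b\oo1)$, multiply the second decomposition of $q\oo b$ in \eqref{e:dec} on the left by $a\oo1$. The remaining two cases reduce to these, since \eqref{e:refl} gives
\begin{align*}
(1\oo\upsilon)\hat\Delta_C(p\cdot\omega)&=\Theta^{-1}\big(\hat\Delta_B(R(\omega)\cdot S^{-1}(p))(R(\upsilon)\oo1)\big),\\
(\upsilon\oo1)\hat\Delta_C(\omega\cdot q)&=\Theta^{-1}\big(\hat\Delta_B(\alpha(q)\cdot R(\omega))(1\oo R(\upsilon))\big),
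\end{align*}
as well as $R^{-1}(R(\omega)\cdot a)=S(a)\cdot\omega$ and $R^{-1}(a\cdot R(\omega))=\omega\cdot\alpha^{-1}(a)$. This proves the claim. Since $D$ is a bimodule, \eqref{e:local} implies
\[
(U\oo\iota)V(p\cdot\omega\cdot q)=\sum_{i,j}\upsilon'_j\oo p_i\cdot\omega\cdot q_j\oo\upsilon_i=(\iota\oo V)U(p\cdot\omega\cdot q).
\]
The elements $p\cdot\omega\cdot q$ span $D$, so all four identities in (A5) hold.
\end{proof}

For the rest of this section, we assume that $\Phi$ is separating and fix a reflection $R$.

\begin{proposition}\label{p:antipode}
The antipode of $\cD$ is $R$. Its left counit $\hat\eps_B$ and right counit $\hat\eps_C$ are given by
\[
\hat\eps_B(P_a)=S^{-1}(\Phi(a)),\qquad\hat\eps_B(Q_a)=S(\Phi(a)),\qquad\hat\eps_C=S\circ\hat\eps_B\circ R.
\]
\end{proposition}

\begin{proof}
By \eqref{e:emb2} and \eqref{e:ident}, the maps
\[
P_p\oo P_b\mapsto S^{-1}(\Phi(p))P_b=P_{b\Phi(p)},\qquad Q_b\oo Q_p\mapsto S^2(\Phi(p))Q_b=Q_{\Phi(p)b}
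\]
are well-defined on $D\ool D$. By \eqref{e:prod3}, their compositions with $T$ and $T'$, respectively, are the multiplication of $D$. The two characterizations of the left counit now give the two formulas for $\hat\eps_B$. By construction of $\hat\Delta_C$, the right counit is $R^{-1}\hat\eps_BR$, and $R^{-1}|_B=S|_B$.

Let $p,b\in A$ and $\Delta_C(b)(p\oo1)=\sum u\oo v$. By \eqref{e:flip}, $S(Q_{S^{-1}(p)}(S^{-1}(b)))=\sum(S^2\Phi S^{-1})(u)v$. Therefore \eqref{e:prod2} gives
\begin{equation}\label{e:QP}
Q_{S^{-1}(p)}P_b=\sum(S^2\Phi S^{-1})(u)\,P_v.
\end{equation}
Now let $\omega\in D$, write $R(\omega)=Q_e$, and use the notation \eqref{e:dec}. Then $\hat\Delta_B(p\cdot\omega)(1\oo P_b)=\sum p_i\cdot\omega\oo P_{b_i}$ and $\sum\Delta_C(b_i)(p_iS(e)\oo1)=pS(e)\oo b$. By \eqref{e:refl} and \eqref{e:QP},
\[
\sum R(p_i\cdot\omega)P_{b_i}=\sum Q_{S^{-1}(p_iS(e))}P_{b_i}=S^2(\Phi(eS^{-1}(p)))P_b=\hat\eps_C(p\cdot\omega)P_b.
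\]
So $R$ satisfies \eqref{e:antipode} for $\cD$. Since $T$ is surjective, that relation determines the antipode.
\end{proof}

\subsection{The full duality and biduality}

The dual integral is given by the same formula as in \cite{VD} and \cite{T}. For $a\in A$, define $r_a\colon D\to D$ by $r_a(\omega)=\omega\cdot a$.

\begin{theorem}\label{t:integral}
The map $\hat\Psi\colon D\to C$, $P_a\mapsto\eps_C(a)$, is an admissible, separating partial right integral on $\cD$. It satisfies
\begin{equation}\label{e:plancherel}
\hat\Psi(\omega P_{S(b)})=S(\eps_B(\omega(b))),\qquad\hat\Psi(Q_aP_{S(b)})=S^2(\Phi(ab)).
\end{equation}
The convolution operators $P'$ and $Q'$ of $(\cD^{\co},\hat\Psi)$ are given by
\begin{equation}\label{e:PQ'}
P'_{P_{S(a)}}=r_a=Q'_{R(Q_a)}.
\end{equation}
\end{theorem}

\begin{proof}
The map $\hat\Psi$ is $C$-bilinear by \eqref{e:emb} and \eqref{e:eps-lin}. The formulas \eqref{e:plancherel} follow from \eqref{e:prod2}, \eqref{e:eps} and \eqref{e:epsP}. The second one shows that $\hat\Psi$ is faithful and surjective.

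\emph{Invariance.} The relevant slice map on $D\ool D$ is $(\hat\Psi\odot\iota)(\upsilon\oo\omega)=S^{-1}(\hat\Psi(\upsilon))\omega$. With the notation \eqref{e:dec},
\[
(\hat\Psi\odot\iota)(\hat\Delta_B(P_p)(1\oo P_b))=\sum P_{b_i\eps_C(p_i)},\qquad\hat\Psi(P_p)P_b=P_{\eps_C(p)b}.
\]
To see that these agree, let $e\in A$ and apply $u\oo v\mapsto\eps_C(u)v$ to $p\oo be=\sum\Delta_C(b_i)(p_i\oo e)$. By \eqref{e:eps} and (A4), the result does not change if we replace $\Delta_C(b_i)(p_i\oo e)$ by $\Delta_C(b_i\eps_C(p_i))(1\oo e)$. Hence $\eps_C(p)be=\sum b_i\eps_C(p_i)e$, as required.

\emph{Admissibility.} By \eqref{e:plancherel} and \eqref{e:eps}, every $w=\sum\upsilon\oo\upsilon'\in D\ool D$ satisfies
\[
\eps_B\Big(\big((\hat\Psi\odot\iota)(w(P_{S(c)}\oo1))\big)(d)\Big)=\sum\eps_B\big(\eps_B(\upsilon(c))\upsilon'(d)\big)=\eps_B(w[c,d]).
\]
Take $w=\hat\Delta_B(\omega)(\eta\oo1)$ with $\omega,\eta\in D$, and put $a=\eta(c)$. Then $\eta P_{S(c)}=P_{S(a)}$, and \eqref{e:T} and \eqref{e:epsP} give
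\[
\eps_B\big(P'_{P_{S(a)}}(\omega)(d)\big)=\eps_B(\omega(ad))=\eps_B((\omega\cdot a)(d)).
\]
Since such elements $a$ span $A$, the first equation in \eqref{e:PQ'} follows. The antipode of $\cD^{\co}$ is $R^{-1}$. Hence \eqref{e:strong} for $\cD^{\co}$, \eqref{e:refl} and Lemma \ref{l:bimodule} yield
\[
Q'_{R(Q_a)}(P_{S(b)})=R^{-1}\big(R(Q_a)\cdot b\big)=S(b)\cdot Q_a=P_{S(b)}\cdot a.
\]
This proves \eqref{e:PQ'}, so $\hat\Psi$ is admissible.

\emph{Separation.} The dual algebra of $(\cD^{\co},\hat\Psi)$ is $E=\{r_a:a\in A\}$, and $r\colon A^{\op}\to E$ is an isomorphism. In $M(E)$, the elements $x$ and $y$ are the operators $\omega\mapsto x\omega$ and $\omega\mapsto\omega R(y)$. By \eqref{e:emb} and \eqref{e:Rbase}, this means that
\begin{equation}\label{e:bidual-base}
x=r_{S^{-1}(x)},\qquad y=r_{S^{-1}(y)}.
\end{equation}
The space $E\ool E$ is defined by the relation $R^{-1}(x)r_a\oo r_b=r_a\oo xr_b$, which now reads $r_{ax}\oo r_b=r_a\oo r_{bS^{-1}(x)}$. Thus $r\oo r$ identifies $A\oor A$ with $E\ool E$. By (A2) for $\cA$, the latter is non-degenerate over $1\oo E$. Lemma \ref{l:kernel}, applied to $(\cD^{\co},\hat\Psi)$, shows that $\hat\Psi$ is separating.
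\end{proof}

The pair $(\cD^{\co},\hat\Psi)$ thus satisfies the same hypotheses as $(\cA,\Phi)$, and the construction can be iterated.

\begin{theorem}\label{t:bidual}
Let $\mathcal E$ be the dual of $(\cD^{\co},\hat\Psi)$ with respect to any reflection.
\begin{enumerate}
\item The algebra isomorphism $r\colon A^{\op}\to E$ identifies the base algebras and the left comultiplication of $\cA^{\op}$ with those of $\mathcal E$, and it identifies $S^{-1}\Phi S$ with the dual integral on $\mathcal E$.
\item If $S^2DS^{-2}=D$ in $\End(A)$, then $R'\colon r_a\mapsto r_{S^{-1}(a)}$ is a reflection of $E$. For this reflection, $a\mapsto r_{S^{-1}(a)}$ is an isomorphism of regular multiplier Hopf algebroids $\cA\to\mathcal E^{\co}$ that preserves the integrals.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The base algebras correspond by \eqref{e:bidual-base}. Equation \eqref{e:leibniz} says that $\Delta_B$ satisfies the first formula in \eqref{e:comult} for $\mathcal E$. The left counit of $\cD^{\co}$ is $R^{-1}\hat\eps_B\colon P_a\mapsto\Phi(a)$. Hence the dual integral maps $r_a=P'_{P_{S(a)}}$ to $\Phi(S(a))$, which equals $r_{S^{-1}\Phi S(a)}$ in $M(E)$.

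(2) By \eqref{e:PQ'} and \eqref{e:prod2}, the $D$-bimodule structure of $E$ is given by
\[
\omega\cdot r_a=r_{\omega(a)},\qquad r_a\cdot R(\omega)=r_{S^{-1}\omega S(a)}.
\]
Therefore $R'(\omega\cdot r_a)=R'(r_a)\cdot R(\omega)$ and $R'(r_a\cdot R(\omega))=(S^{-2}\omega S^2)\cdot R'(r_a)$. The map $R(\omega)\mapsto S^{-2}\omega S^2$ is an anti-automorphism of $D$ that carries $B$ onto $C$, and $R$ is the inverse of the antipode of $\cD^{\co}$. So $R'$ is a reflection. By Proposition \ref{p:antipode}, $r$ intertwines the antipodes of $\cA^{\op}$ and $\mathcal E$, and by (1) and \eqref{e:flip} it is an isomorphism $\cA^{\op}\to\mathcal E$. It remains to compose with the isomorphism $S^{-1}\colon\cA\to(\cA^{\op})^{\co}$.
\end{proof}

\section{The measured case}\label{s:measured}

We now specialize to the setting of \cite{T}, without assuming local projectivity.

\subsection{Measured regular multiplier Hopf algebroids}

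A \emph{measured} regular multiplier Hopf algebroid $(\cA,\mu_B,\mu_C,\Psi,\Phi)$ carries faithful functionals $\mu_B$ on $B$ and $\mu_C$ on $C$, a partial right integral $\Psi$ and a partial left integral $\Phi$, subject to the following conditions:
\begin{enumerate}
\item $\mu_Bt_C=\mu_C$, $\mu_Ct_B=\mu_B$ and $\mu_B\eps_B=\mu_C\eps_C=:\eps$;
\item $\phi:=\mu_C\Phi$ and $\psi:=\mu_B\Psi$ are faithful;
\item $\phi=\mu_B\circ{}_B\phi=\mu_B\circ\phi_B$ and $\psi=\mu_C\circ{}_C\psi=\mu_C\circ\psi_C$ for surjective module maps ${}_B\phi,\phi_B\colon A\to B$ and ${}_C\psi,\psi_C\colon A\to C$.
\end{enumerate}
Here the position of the index indicates the side on which a map is linear. Such factorizations are unique because $\mu_B$ and $\mu_C$ are faithful.

In a \emph{measured multiplier Hopf $*$-algebroid}, $A$ is moreover a $*$-algebra, $B$ and $C$ are $*$-subalgebras of $M(A)$, the maps $t_B\circ*$ and $t_C\circ*$ are mutually inverse, $(z\Delta_B(a))^{*\oo*}=\Delta_C(a^*)z^{*\oo*}$ for all $z\in A\oor A$, and $\mu_B,\mu_C,\phi,\psi$ are positive.

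We use the following results of \cite{T1} and \cite{T}, none of which assumes local projectivity. See \cite[Subsections 2.1 and 3.1, Theorems 2.2.3, 2.2.4 and 3.2.3, Lemma 3.2.2, Propositions 3.2.1 and 3.2.6]{T}.
\begin{itemize}
\item[(M1)] We have $\mu_B(xx')=\mu_B(x'S^{-2}(x))$. The spaces $A\cdot\phi$, $\phi\cdot A$, $A\cdot\psi$ and $\psi\cdot A$ coincide. This space $\hat A$ satisfies $\hat A\circ S=\hat A$, and each $\omega\in\hat A$ has factorizations ${}_B\omega,\omega_B,{}_C\omega,\omega_C$ through $\mu_B$ and $\mu_C$.
\item[(M2)] The space $\hat A$ is an algebra and $A$ is an $\hat A$-bimodule, where $(a\cdot\phi)\lact c=P_a(c)$ and $(\phi\cdot a)\lact c=Q_a(c)$, and $\ract$ is given in the same way by $\Psi$ and $\cA^{\co}$. Moreover,
\begin{gather*}
\eps(\omega\lact a)=\omega(a),\qquad(\upsilon\omega)(a)=\upsilon(\omega\lact a)=\omega(a\ract\upsilon),\\
\omega\lact S(a)=S(a\ract(\omega\circ S)),\qquad S(a)\ract\omega=S((\omega\circ S)\lact a).
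\end{gather*}
\item[(M3)] In the involutive case, $S\circ*\circ S\circ*=\iota$, and $\hat A$ is a $*$-algebra with $\omega^*(a)=\overline{\omega(S(a)^*)}$. The embeddings of $B$ and $C$ into $M(\hat A)$ given by \eqref{e:emb} preserve the involutions, and $\bar\omega:=*\circ\omega\circ*$ satisfies $\bar\omega\lact a^*=(\omega\lact a)^*$.
\end{itemize}

\begin{lemma}
The integral $\Phi$ is admissible, the map $\omega\mapsto(\omega\lact-)$ is an isomorphism $\hat A\to D$ of algebras and of $A$-bimodules, and $R(\omega)=\omega\circ S$ is a reflection with $\alpha=S^{-1}$.
\end{lemma}

\begin{proof}
Faithfulness of $\phi$ implies faithfulness of $\Phi$. If $a\cdot\psi=b\cdot\phi$, then ${}_C\psi(ca)=\Phi(cb)$ for all $c$ by uniqueness of factorizations. Hence $\Phi$ is surjective. Admissibility and the assertion on $\hat A\to D$ now follow from (M1) and (M2). Relation \eqref{e:refl} is immediate, and
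\[
(\upsilon\omega)(S(a))=\upsilon(\omega\lact S(a))=R(\upsilon)(a\ract R(\omega))=(R(\omega)R(\upsilon))(a).\qedhere
\]
\end{proof}

From now on, we identify $D$ with $\hat A$ and use this reflection. We write $\omega\lact a$ for the action on $A$ and reserve $\omega(a)$ for the value of the functional. The embeddings \eqref{e:emb} are those of \cite{T}, and $\sigma$ is the modular automorphism of $\phi$.

\subsection{Duality and biduality of measured objects}

As in \cite{T}, we pair $\hat A\oo\hat A$ with $A\oo_CA$ and with $A\oo_BA$ by
\begin{align*}
(\upsilon\oo\omega\mid a\oo b)_C&=\upsilon(a\,{}_C\omega(b))=\omega(\upsilon_C(a)b),\\
(\upsilon\oo\omega\mid a\oo b)_B&=\upsilon(a\,{}_B\omega(b))=\omega(\upsilon_B(a)b).
\end{align*}
By \eqref{e:epsw} and the relation ${}_C(\upsilon\circ S)=S^{-1}\upsilon_BS$,
\begin{equation}\label{e:pair}
(w\mid a\oo b)_C=\eps(w[a,b]),\qquad(z\mid a\oo b)_B=(\Theta(z)\mid S^{-1}(b)\oo S^{-1}(a))_C.
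\end{equation}
In particular, the pairings descend to $\hat A\ool\hat A$ and $\hat A\oor\hat A$, respectively.

\begin{theorem}\label{t:measured}
For every measured regular multiplier Hopf algebroid $(\cA,\mu_B,\mu_C,\Psi,\Phi)$, the following conditions are equivalent:
\begin{enumerate}
\item $\Phi$ is separating;
\item $\Psi$ is separating;
\item the two pairings are non-degenerate;
\item $(\hat A,C,B,t_B^{-1},t_C^{-1})$ can be completed to a multiplier bialgebroid.
\end{enumerate}
Suppose that they hold. Then there is a unique regular multiplier Hopf algebroid $\hat\cA=(\hat A,C,B,t_B^{-1},t_C^{-1},\hat\Delta_C,\hat\Delta_B)$ such that
\begin{equation}\label{e:timmermann}
\begin{aligned}
(\hat\Delta_B(\upsilon)(1\oo\omega)\mid a\oo b)_C&=\upsilon(a(\omega\lact b)),\\
((\upsilon\oo1)\hat\Delta_C(\omega)\mid a\oo b)_B&=\omega((a\ract\upsilon)b).
\end{aligned}
\end{equation}
With $\hat\Psi(a\cdot\phi)=\eps_C(a)$ and $\hat\Phi(\psi\cdot a)=\eps_B(a)$, the tuple $(\hat\cA,\mu_C,\mu_B,\hat\Psi,\hat\Phi)$ is measured and satisfies \textup{(1)--(4)} again. The evaluation map $a\mapsto a^\vee$ is an isomorphism from $(\cA,\mu_B,\mu_C,\Psi,\Phi)$ onto its bidual. In the involutive case, the dual is a measured multiplier Hopf $*$-algebroid and this isomorphism preserves the involution.
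\end{theorem}

The formulas \eqref{e:timmermann} are those which define the dual in \cite[Proposition 3.3.3 and Theorem 3.3.6]{T}. Local projectivity implies (1) by Proposition \ref{p:sufficient}.

\begin{proof}
\emph{The equivalences.} Conditions (1) and (4) are equivalent by Theorem \ref{t:dual}. We have
\[
(b\cdot\phi\oo a\cdot\phi\mid c\oo d)_C=\phi(c\,\Phi(da)b),\qquad(\phi\cdot d\oo c\cdot\phi\mid a\oo b)_C=\phi(\Phi(da)bc).
\]
Since $\phi$ is faithful, (1) is equivalent to non-degeneracy of the first pairing in either variable. Likewise, (2) is equivalent to non-degeneracy of the second pairing. By \eqref{e:pair}, one pairing is non-degenerate if and only if the other is.

\emph{The comultiplications.} Assume (1) and let $\hat\cA=\cD$. The first formula in \eqref{e:timmermann} follows from \eqref{e:T} and \eqref{e:pair}. It implies the second, because by \eqref{e:pair}, \eqref{e:comult} and (M2),
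\[
((\upsilon\oo1)\hat\Delta_C(\omega)\mid a\oo b)_B=R(\omega)\big(S^{-1}(b)(R(\upsilon)\lact S^{-1}(a))\big)=\omega((a\ract\upsilon)b).
\]
Uniqueness follows from (3).

The passage from $\cA$ to $(\cA^{\op})^{\co}$ exchanges $\Phi$ with $\Psi$, $a\cdot\phi$ with $\psi\cdot a$, $\lact$ with $\ract$, and the two formulas in \eqref{e:timmermann}. It therefore replaces $\hat\cA$ by $(\hat\cA^{\op})^{\co}$ and exchanges $\hat\Psi$ with $\hat\Phi$. This is the symmetry we refer to below.

\emph{The measured structure.} The functionals $\mu_B$ and $\mu_C$ are clearly intertwined by $t_B^{-1}$ and $t_C^{-1}$. By Proposition \ref{p:antipode}, the functional $\hat\eps:=\mu_B\hat\eps_B$ sends both $a\cdot\phi$ and $\phi\cdot a$ to $\phi(a)$. Hence
\begin{equation}\label{e:hateps}
\hat\eps(a\cdot\omega)=\omega(a)=\hat\eps(\omega\cdot a).
\end{equation}
With \eqref{e:refl}, this gives $\hat\eps R=\hat\eps$, that is, $\mu_C\hat\eps_C=\mu_B\hat\eps_B$.

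By Theorem \ref{t:integral}, $\hat\Psi$ is a separating partial right integral. By \eqref{e:plancherel}, the functional $\hat\psi:=\mu_C\hat\Psi$ satisfies
\begin{equation}\label{e:hatpsi}
\hat\psi(\omega\,(S(b)\cdot\phi))=\omega(b),
\end{equation}
so it is faithful. Let $a\in A$ and choose $c\in A$ with $\phi_B(c)=\eps_B(a)$. Using \eqref{e:emb2}, \eqref{e:eps-lin}, (M1) and the relation $\sigma(B)=B$, we find
\begin{align*}
\hat\psi(x(a\cdot\phi))&=\eps(aS(x))=\mu_B(S^2(x)\eps_B(a))=\mu_B\big(x\,S^{-2}(\eps_B(a))\big),\\
\hat\psi((a\cdot\phi)x)&=\mu_B(\eps_B(a)\sigma(x))=\phi(c\sigma(x))=\phi(xc)=\mu_B\big(S^2({}_B\phi(c))\,x\big).
\end{align*}
Since $\mu_B$ is faithful and $\hat A$ is idempotent over $B$, the assignments $a\cdot\phi\mapsto S^{-2}(\eps_B(a))$ and $a\cdot\phi\mapsto S^2({}_B\phi(c))$ are well-defined factorizations ${}_B\hat\psi$ and $\hat\psi_B$ of $\hat\psi$. They are surjective because $\eps_B$ and ${}_B\phi$ are; for $\eps_B$, see \eqref{e:epsP}. The corresponding properties of $\hat\Phi$ follow by symmetry.

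\emph{Biduality.} By \eqref{e:hatpsi}, $b^\vee=(S(b)\cdot\phi)\cdot\hat\psi$. Hence $b\mapsto b^\vee$ is a bijection onto the bidual, and $\omega\ract b^\vee=\omega\cdot b$ by \eqref{e:PQ'}. Thus $(a^\vee b^\vee)(\omega)=b^\vee(\omega\cdot a)=\omega(ab)$. Applying \eqref{e:emb} to $\hat\cA$ and to $\cA$, we get
\[
(xb^\vee)(\omega)=(\omega x)(b)=\omega(xb),\qquad(yb^\vee)(\omega)=(S(y)\omega)(b)=\omega(yb).
\]
Moreover, $b^\vee\circ R=S(b)^\vee$. So the products, base algebras and antipodes correspond.

By symmetry, \eqref{e:pair} gives $(\upsilon\oo\omega\mid a\oo b)_B=\eps((a\ract\upsilon)(b\ract\omega))$. We apply this formula to $\hat\cA$. If $(a\oo1)\Delta_B(b)=\sum u\oo v$, then \eqref{e:leibniz} and \eqref{e:hateps} yield
\[
\sum(u^\vee\oo v^\vee\mid\upsilon\oo\omega)=\sum\hat\eps((\upsilon\cdot u)(\omega\cdot v))=((\upsilon\cdot a)\omega)(b)=b^\vee((\upsilon\ract a^\vee)\omega).
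\]
By \eqref{e:timmermann} for $\hat\cA$, the right comultiplications correspond, and by \eqref{e:flip} so do the left ones.

Finally, \eqref{e:hatpsi} shows that $b^\vee=\hat\psi\cdot R(\phi\cdot b)$. The total left integral of the bidual therefore maps $b^\vee$ to $\hat\eps(R(\phi\cdot b))=\phi(b)$. The total right integrals correspond by symmetry, and the total integrals determine the partial ones.

\emph{The involutive case.} By (M3), $\omega^*=\overline{R^{-1}(\omega)}$. The map $J(\upsilon\oo\omega)=\bar\omega\oo\bar\upsilon$ satisfies $(Jw)[c,d]=w[d^*,c^*]^*$. Hence it is well-defined on $\hat A\ool\hat A$, and $J(\hat\Delta_B(\omega)w)=\hat\Delta_B(\bar\omega)Jw$. Since $*\oo*=J\circ\Sigma(R^{-1}\oo R^{-1})$, relation \eqref{e:flip} for $\hat\cA$ gives $(z\hat\Delta_C(\omega))^{*\oo*}=\hat\Delta_B(\omega^*)z^{*\oo*}$. The condition on $t_B^{-1}$ and $t_C^{-1}$ is inherited from $\cA$. By \eqref{e:hatpsi}, $\hat\psi((a\cdot\phi)^*(a\cdot\phi))=\phi(a^*a)\geq0$, and $\mu_B\hat\Phi$ is positive by symmetry. Lastly, $(b^\vee)^*(\omega)=\overline{\bar\omega(b)}=\omega(b^*)$.
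\end{proof}

\section{Examples}\label{s:examples}

We first give three classes of examples in which no base weight is used. Then we compare the separation condition with local projectivity.

\subsection{Frobenius Hopf algebroids}

Let $\cA$ be unital, and suppose that the partial left integral $\Phi$ is a Frobenius homomorphism. This means that there are finitely many $e_i,f_i\in A$ with $\sum\Phi(ae_i)f_i=a=\sum e_i\Phi(f_ia)$ for all $a$. Such Hopf algebroids are studied in \cite{BS}, \cite{B} and \cite{Sz}.

Then $\Phi$ is faithful, and it is separating by Proposition \ref{p:sufficient}. Every left $C$-linear map $f\colon A\to C$ has the form $\Phi(-\,b)$. Taking $f=\eps_C$, we see that $\Phi$ is surjective. Furthermore, the operators $P_b$ are exactly the operators $(\iota\odot f)\Delta_C$ with $f$ left $C$-linear. The proof of \eqref{e:colinear}, with $V=(1\oo a)\Delta_B(-)$, gives $\Delta_CQ_a=(\iota\oo Q_a)\Delta_C$. Hence $Q_a=(\iota\odot\eps_CQ_a)\Delta_C$ is one of these operators. The reverse inclusion follows by passing to $\cA^{\op}$, so $\Phi$ is admissible. Since $S^2$ is an automorphism of $\cA$, this description of $D$ also shows that $S^2DS^{-2}=D$. Thus all results of Section \ref{s:duality} apply.

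\subsection{\'Etale groupoids}

Let $G$ be a locally compact, Hausdorff, \'etale groupoid, and let $\cA$ be its function algebroid \cite[Subsection 5.2]{T}. Thus $A=C_c(G)$ and $\Phi(f)(\gamma)=\sum_{t(\gamma')=t(\gamma)}f(\gamma')$. This integral is surjective and faithful, and $P_f=Q_f$ because $\cA^{\op}=\cA$. It is separating because $A\oo_CA\cong C_c(G\,{}_t{\times}_t\,G)$ and the fibres of $t$ are discrete. We have
\[
P_f(g)(\gamma)=\sum_{t(\gamma')=s(\gamma)}g(\gamma\gamma')f(\gamma'),
\]
so $D$ is the convolution algebra of $G$. The continuously quasi-invariant measure required in \cite{T} plays no role.

\subsection{Braided-commutative Yetter-Drinfeld algebras}

Let $H$ be a Hopf algebra with bijective antipode and a non-zero left integral $\phi_H$, and let $C$ be any unital braided-commutative Yetter-Drinfeld algebra over $H$. The smash product $A=C\#H=CH=HC$ is a Hopf algebroid whose two comultiplications extend that of $H$; see \cite{BM} and \cite[Subsection 5.4]{T}. The formula $\Phi(yh)=\phi_H(h)y=\Phi(hy)$ defines a surjective partial left integral.

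The functional $\phi_H$ is faithful and has a modular automorphism $\sigma_H$ \cite{VD}. Hence $\Phi$ is faithful, and it is separating because $A$ is free over $C$ on both sides. For $h\in H$, the $C$-linear operators $Q_h$ and $P_{\sigma_H(h)}$ agree on $H$ and therefore on $A$. By \eqref{e:base}, both families of convolution operators are spanned by the maps $c\mapsto xP_h(c)$. So $\Phi$ is admissible, and $A$ has a dual.

No functional on $C$ is needed here, and there may be no faithful one. For instance, take $C=\C[s,t]/(s,t)^2$ with the trivial action and coaction. Every functional on $C$ vanishes on a non-zero ideal, so this Hopf algebroid admits no base weight.

\subsection{Hopf algebroids built from idempotent ideals}

Let $K$ be a unital $*$-algebra of continuous functions on a cube $[0,1]^n$, let $\mu$ be the Lebesgue integral, and let $\Gamma=(\mathbb Z/2)^m$ with unit $e$. Suppose given self-adjoint ideals $I_g\subseteq K$ for $g\in\Gamma$ such that
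\begin{equation}\label{e:ideals}
I_e=K,\qquad I_gI_h\subseteq I_{gh},\qquad\text{the multiplication }I_g\oo_KI_g\to I_g\text{ is bijective}.
\end{equation}
Consider the $*$-subalgebra $A=\bigoplus_gI_g\,g$ of the group algebra $K\Gamma$. For $f\in I_g$, write $f=\sum f'f''$ with $f',f''\in I_g$, and put
\[
\Delta(fg)=\sum f'g\oo f''g\in A\oo_KA,\qquad\eps_K(fg)=f,\qquad S=\iota,\qquad\Phi(fg)=\delta_{g,e}f.
\]

\begin{lemma}\label{l:ideals}
These data form a unital, commutative and cocommutative measured multiplier Hopf $*$-algebroid with $B=C=K$, $\Delta_B=\Delta_C=\Delta$, $\Psi=\Phi$ and $\mu_B=\mu_C=\mu$. If $\Phi$ is separating, then all multiplication maps $I_g\oo_KI_h\to K$ are injective.
\end{lemma}

\begin{proof}
By \eqref{e:ideals}, an element of a tensor power of $I_g$ over $K$ is determined by its image under multiplication. Hence $\Delta$ is well-defined, $K$-linear, multiplicative, coassociative, cocommutative and compatible with the involution. The counit and antipode identities are immediate, so $A$ is a Hopf algebra over $K$ and its canonical maps are bijective. The map $\Phi$ is $K$-linear, surjective and invariant on both sides, and it provides all the required factorizations. Finally, $\phi(a^*a)=\sum\mu(|f_g|^2)$ for $a=\sum f_gg$, so $\phi$ is positive and faithful.

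Suppose that $\sum f_k\oo f'_k\in I_g\oo_KI_h$ satisfies $\sum f_kf'_k=0$. For $d\in A$ with coefficient $d_g$ at $g$, we get $\sum\Phi(df_kg)f'_kh=d_g\sum f_kf'_kh=0$. If $\Phi$ is separating, then $\sum f_k\oo f'_k=0$, because $I_g\oo_KI_h$ is a direct summand of $A\oo_KA$.
\end{proof}

Ideals generated by all roots of a variable are a standard source of idempotent ideals in almost ring theory \cite{GR}. We use them for both parts of the next result.

\begin{theorem}\label{t:counter}
Among the unital, commutative and cocommutative measured multiplier Hopf $*$-algebroids, there exist
\begin{enumerate}
\item one that satisfies the conditions of Theorem \ref{t:measured} but is not locally projective;
\item one that does not satisfy them, and hence has no dual.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $K$ be the span of the functions $t^q$ on $[0,1]$, where $q\geq0$ is rational, and let $I$ be the span of those with $q>0$. Then $K$ is a domain and $I$ is a directed union of principal ideals. So $I$ is flat, and $I\oo_KI\cong I^2=I$. Take $\Gamma=\{e,g\}$ and $I_g=I$. By Proposition \ref{p:sufficient}(2), $\Phi$ is separating.

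If $f\colon I\to K$ is $K$-linear, then $f(t)=t^{1-q}f(t^q)$ for all rational $0<q<1$, whence $f(t)\in tK$. Every map $\sum e_if_i$ as in the definition of local projectivity therefore sends $t$ into $tI$, and $t\notin tI$. So $I$ is not locally projective, and neither is $A\cong K\oplus I$.

(2) Let $\Lambda$ be the commutative algebra whose basis consists of the monomials with non-negative rational exponents in nine variables, grouped as $u=(u_1,u_2,u_3)$, $v=(v_1,v_2,v_3)$ and $w=(w_1,w_2,w_3)$. Put $\rho_i=w_i-u_i-v_i$ and $K=\Lambda/(\rho_1,\rho_2,\rho_3)$.

\emph{The algebra $K$ embeds into $C([0,1]^6)$ via $w_i^q\mapsto(u_i+v_i)^q$.} As $K$ is a tensor product of three copies of one algebra, it suffices to consider a single index $i$. That algebra is the direct limit of the algebras $\C[U,V,W]/(W^n-U^n-V^n)$, where $U,V,W$ are the $n$th roots of the variables. Each of these is a domain by Eisenstein's criterion and is integral over $\C[U,V]$. So each non-zero ideal meets $\C[U,V]$ non-trivially. The map is injective on $\C[U,V]$, and therefore injective.

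\emph{The ideals.} For $T\subseteq\{u,v,w\}$, let $J_T\subseteq\Lambda$ be the span of the monomials that contain at least one variable from each group in $T$. For monomials $m\in J_T$ and $n\in J_{T'}$, we have
\[
m\oo n=m^{1/2}\oo m^{1/2}n=(mn)^{1/2}\oo(mn)^{1/2}\quad\text{in }J_T\oo_\Lambda J_{T'}.
\]
Hence the multiplication $J_T\oo_\Lambda J_{T'}\to J_{T\cup T'}$ is bijective, with inverse $m\mapsto m^{1/2}\oo m^{1/2}$.

Let $\Lambda'\subseteq\Lambda$ be the span of the monomials in $u$ and $v$. Then $J_{uv}=J'\oo_{\Lambda'}\Lambda$ for the ideal $J'=J_{uv}\cap\Lambda'$. Moreover, $K$ is a free $\Lambda'$-module with basis $w_1^{q_1}w_2^{q_2}w_3^{q_3}$, where $0\leq q_i<1$. Therefore the map $J_{uv}\oo_\Lambda K=J'\oo_{\Lambda'}K\to K$ is injective. The same holds for $J_{vw}$ and $J_{uw}$, because the relations $\rho_i=0$ can also be solved for $u_i$ and for $v_i$.

Let $\Gamma=\{e,g,h,gh\}$, and let $I_g$, $I_h$ and $I_{gh}$ be the images in $K$ of $J_{uv}$, $J_{vw}$ and $J_{uw}$. These ideals are self-adjoint, and the two preceding paragraphs show that they satisfy \eqref{e:ideals}. They also show that
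\[
I_g\oo_KI_h\cong J_{uvw}\oo_\Lambda K=J_{uvw}\Big/\sum_i\rho_iJ_{uvw},
\]
where the multiplication corresponds to the natural map to $K$.

\emph{This map is not injective.} The determinant $\delta=\det(u,v,w)$ lies in $J_{uvw}$. Its image in $K$ is zero, since $w=u+v$ there. Suppose that $\delta=\sum\rho_ij_i$ with $j_i\in J_{uvw}$. Deleting all monomials with a non-integral exponent commutes with multiplication by $\rho_i$ and preserves $J_{uvw}$. We may therefore assume that the $j_i$ are polynomials. Then each monomial in $j_i$ has degree at least three, so each monomial in $\delta$ has degree at least four. But $\delta$ is a non-zero cubic, a contradiction.

By Lemma \ref{l:ideals}, $\Phi$ is not separating.
\end{proof}

\end{document}
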